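\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb N}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\Na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\wA}{\widetilde A}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sX}{\mathscr X}
\newcommand{\sH}{\mathscr H}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sN}{\mathscr N}
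\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Absorption with optimal weights and prescribed connections]{Differentiable absorption of Hilbert $C^*$-modules: optimal weights and prescribed connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L08, 46L87; 46L57, 53C05, 58B34}
\keywords{Hilbert $C^*$-modules, differentiable absorption, Gra\ss mann connections, universal connections, ground states.}

\begin{abstract}
Kaad's differentiable absorption theorem embeds a Hilbert $C^*$-module into the standard module in such a way that the range projection becomes differentiable after multiplication by the square of a weight. We strengthen this theorem in two ways. First, the square can be replaced by any power greater than one, and this range is optimal. Second, for an arbitrary closed derivation, we determine to what extent the connection induced by the embedding can be prescribed. A Hermitian connection is a limit of induced connections if and only if it lifts positive Hamiltonians to positive operators. All Hermitian connections are induced up to arbitrarily small compact errors if and only if the derivation has no non-trivial positive Hamiltonian. For a Lie group acting on a unital $C^*$-algebra, all smooth Hermitian connections are induced exactly if and only if no non-trivial one-parameter subgroup has a ground state. These results are noncommutative versions of the Narasimhan--Ramanan theorem.
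\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
By Kasparov's absorption theorem, a countably generated Hilbert $C^*$-module $X$ over a $C^*$-algebra $A$ admits an adjointable isometry into the standard module $H_A$, \cite{Kas}. Kaad refined this result to a version which respects a closed derivation $\de : A_\de \to B$, defined on a dense $*$-subalgebra of $A$ and with values in a $C^*$-algebra $B \supseteq A$, \cite{Kaa}. The aim of this paper is to find out how far the conclusion of Kaad's theorem can be strengthened.

We begin by recalling its statement. Write $\sK(H_A)_\de$ for the completion of the finite matrices over $A_\de$ in the norm $\|\cdot\|_\de := \|\cdot\| + \|\de(\cdot)\|$. Suppose that $X$ has generators $\{\xi_n\}$ whose inner products belong to $A_\de$. After a rescaling, the Gram matrix $G := \{\inn{\xi_n,\xi_m}\}$ belongs to $\sK(H_A)_\de$. The \emph{frame operator} of the generators is $\De : \eta \mapsto \sum_n \xi_n \inn{\xi_n,\eta}$.

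\begin{thm}[Kaad]\label{t:kaad}
There are an adjointable isometry $W : X \to H_A$ and a positive operator $K \in \sL(H_A)$ such that, with $P := WW^*$,
\begin{enumerate}
\item $KP = PK$;
\item $W^*KW$ has dense image;
\item $PK \in \sK(H_A)$;
\item $PK^2 \in \sK(H_A)_\de$.
\end{enumerate}
\end{thm}

We call an adjointable isometry $W$ \emph{differentiable} when an operator $K$ with these four properties exists. Such an isometry induces a densely defined Hermitian connection, the Gra\ss mann connection $\Na_W := W^* \de W$. Two questions are left open by the theorem:
\begin{enumerate}
\item[(I)] How much regularization does the projection $P$ require?
\item[(II)] If $X$ already carries a Hermitian connection $\Na$, can $W$ be chosen such that $\Na_W = \Na$?
\end{enumerate}

Since $K$ can always be replaced by one of its powers, the first question only has content when the weight is tied to the generators. The weight constructed in \cite[Section 3]{Kaa} satisfies $W^*KW = \De$, and we keep this normalization.

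\begin{thm}[Optimal weight]\label{t:weight}
The operators in Theorem \ref{t:kaad} can be chosen such that $W^*KW = \De$ and
\begin{enumerate}
\item $PK^s \in \sK(H_A)_\de$ for all $s > 1$;
\item the entries of $PK$ belong to $A_\de$ and $\|\de(PK)\| \leq C \|\de(G)\|$ for a universal constant $C$.
\end{enumerate}
There is an example in which no choice of $W$ and $K$ with $W^*KW = \De$ gives $PK^s \in \sK(H_A)_\de$ for an $s \in (0,1]$, or a bounded $\de(PK^s)$ for an $s \in (0,1)$.
\end{thm}

Most of the paper concerns the second question. For a smooth Hermitian vector bundle over a compact manifold the answer is affirmative, by the theorem of Narasimhan and Ramanan, \cite{NaRa}. In the noncommutative case there is an obstruction. If $\de$ is the commutator with a positive operator $D$, then the lift $1 \otimes_{\Na_W} D$ is a compression of $\diag(D)$ and is therefore positive. The lift by a general Hermitian connection need not be positive.

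We shall see that, up to approximation, this is the only obstruction, provided that it is tested in all representations. Let $\Om \subseteq B$ be the closed bimodule of one-forms. A \emph{positive Hamiltonian} is a positive selfadjoint operator $h$ in a Hilbert space representation $\pi$ of $A$ such that
\[
[h,\pi(a)] = \theta(\de(a)) \qquad a \in A_\de
\]
for a bounded $*$-preserving bimodule map $\theta$ on $\Om$. A connection $\Na$ is \emph{positive} when $1 \otimes_\Na h \geq 0$ for all such $h$. The derivation is \emph{nowhere semibounded} when $\theta(A \Om A) = 0$ for all such $h$. By a \emph{module with connection} $(X,\Na)$ we mean a Hilbert $C^*$-module with a closed Hermitian connection which has a countably generated core. The details are given in Sections \ref{s:pot} and \ref{s:ham}.

The next two theorems hold for every closed derivation.

\begin{thm}[Absorption of positive connections]\label{t:pos}
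Let $(X,\Na)$ be a module with connection. Then $\Na$ is positive if and only if there are differentiable isometries $W_m : X \to H_A$ such that $\Na_{W_m}(\xi) \to \Na(\xi)$ for all $\xi$ in a core for $\Na$.
\end{thm}

\begin{thm}[Absorption of arbitrary connections]\label{t:all}
The following are equivalent:
\begin{enumerate}
\item The derivation $\de$ is nowhere semibounded.
\item For every module with connection $(X,\Na)$ and every $\ep > 0$ there are a differentiable isometry $W : X \to H_A$ and a selfadjoint compact operator $\kappa$ on $X \widehat\otimes_A B$ such that $\|\kappa\| < \ep$ and
\[
\Na = \Na_W + \kappa \quad \text{on a core for } \Na .
\]
\end{enumerate}
\end{thm}

Condition (1) holds for the Dirac operators on manifolds and on noncommutative tori. It fails for finite spectral triples with non-zero one-forms.

Neither theorem can be upgraded in general. A positive connection need not even be a bounded perturbation of a Gra\ss mann connection (Subsection \ref{ss:jac}), and the error $\kappa$ cannot be removed for continuous connections over the two-torus (Subsection \ref{ss:tor}). The second example is caused by a lack of regularity. Our last result removes the error for smooth connections in the setting of \cite{Con}, where $\de$ is the differential of a Lie group action and a connection has one component for each element of a basis for the Lie algebra. We do not prove an exact statement for other derivations.

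\begin{thm}[Exact absorption]\label{t:lie}
Let a Lie group act strongly continuously on a unital $C^*$-algebra $A$. The following are equivalent:
\begin{enumerate}
\item No non-zero element of the Lie algebra generates a flow with a ground state.
\item For every module with a smooth connection $(X,\Na)$ there is a differentiable isometry $W : X \to H_A$ such that $\Na = \Na_W$ on a core for $\Na$.
\end{enumerate}
\end{thm}

Gra\ss mann connections on countably generated modules are a basic tool for the unbounded Kasparov product. They are studied for bounded $\de(P)$ in \cite{KaLe} and for unbounded $\de(P)$ in \cite{BMS, MeRe, MRS}, see also \cite{Kaa2}. These works pass from an embedding, or a frame, to a connection. For the opposite passage we only know of results over commutative algebras, namely \cite{NaRa} and its variants; a module formulation is given in \cite[Corollary A.20]{PPRS}.
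\medskip

The paper is organized as follows.

Section \ref{s:weight} contains the proof of Theorem \ref{t:weight}. We start from the Gram matrix, as Kaad does, but replace his differences of resolvents by a dyadic partition of unity. The projection $P$ then becomes block tridiagonal.

In Section \ref{s:pot} this is used to encode a connection by an infinite matrix of one-forms. We also explain how to combine embeddings by weighted direct sums, a device which goes back to \cite{NaRa}.

Section \ref{s:ham} contains the central step, which produces a positive Hamiltonian from a separating functional. The argument follows the pattern of the separation theorems in \cite{EfWi, Mag} and uses Simon's regular part of a quadratic form, \cite{Sim}. The quantity to be bounded from below is a variant of the work functional of Pusz and Woronowicz, \cite{PuWo}.

Theorems \ref{t:pos} and \ref{t:all} are proved in Section \ref{s:abs}.

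In Section \ref{s:gro} we relate positive Hamiltonians to ground states, and in Section \ref{s:lie} we prove Theorem \ref{t:lie} with the help of an iteration of Nash--Moser type, \cite{Mos}.

\section{Differentiable absorption with optimal weight}\label{s:weight}
\emph{From now on, $A$ is a $C^*$-subalgebra of a unital $C^*$-algebra $B$, and $\de : A_\de \to B$ is a closed derivation on a dense $*$-subalgebra of $A$ with $\de(a^*) = -\de(a)^*$.}

Put $\wA := A + \cc 1$ and $\wA_\de := A_\de + \cc 1$, with $\de(1) := 0$. (If $1 \in A$, then $1 \in A_\de$, as one sees by applying Lemma \ref{l:fun} after adjoining a new unit to $B$.) The derivation is applied entrywise to matrices. We write $H := H_{\wA}$, with standard basis $\{e_n\}$, and
\[
H_\de := \big\{ x \in H \mid x_n \in \wA_\de \text{ for all } n \text{ and } \de(x) \in H_B \big\} .
\]
The same notation is used for any countable index set. Finite columns are dense in $H_\de$ for the norm $\|\cdot\|_\de$. It follows that $\sK(H_A)_\de$ acts on $H_\de$, that $x^*y \in \wA_\de$ for $x,y \in H_\de$, and that the Leibniz rule holds for these products.

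The following fact is standard, compare \cite[Theorem 3.2.32]{BrRo}.

\begin{lemma}\label{l:fun}
Let $a$ be a selfadjoint element of $A_\de$, $M_n(\wA_\de)$ or $\sK(H_A)_\de$, and let $f \in C_c^\infty(\rr)$ with $f(0) = 0$. Then $f(a)$ belongs to the same algebra and $\|\de(f(a))\| \leq c(f) \|\de(a)\|$, where $c(f)$ depends only on $f$.
\end{lemma}
\begin{proof}
The exponential series gives $\de(e^{ira}) = ir \int_0^1 e^{irua} \de(a) e^{ir(1-u)a} \, du$, which has norm at most $|r| \|\de(a)\|$. Write $f(t) = \int \hat f(r) e^{irt} \, dr$. The integral $f(a) = \int \hat f(r) (e^{ira} - 1) \, dr$ then converges for $\|\cdot\|_\de$, and we may take $c(f) = \int |r \hat f(r)| \, dr$.
\end{proof}

Let $X$ be a countably generated Hilbert $C^*$-module over $A$. Any adjointable isometry $W : X \to H$ takes values in $H_A$. As in \cite[Sections 3 and 4]{Kaa}, all our isometries $X \to H_A$ are understood to be of this kind; equivalently, $W\eta = \{\inn{\zeta_n,\eta}\}$ for elements $\zeta_n \in X$. Put $\sX_W := W^{-1}(H_\de)$.

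\begin{lemma}\label{l:dif}
The isometry $W$ is differentiable if and only if $\sX_W$ is dense in $X$.
\end{lemma}
\begin{proof}
If $K$ is as in Theorem \ref{t:kaad}, then $W^*K^2(H_\de \cap H_A)$ is dense by (1) and (2), and it is contained in $\sX_W$ by (4).

If $\sX_W$ is dense, choose generators $\eta_n \in \sX_W$ for $X$ with $\sum_n \|W\eta_n\|_\de < \infty$. Then $K := \sum_n (W\eta_n)(W\eta_n)^*$ belongs to $\sK(H_A)_\de$ and $PK = KP = K$. Moreover, $W^*KW = SS^*$, where $S : e_n \mapsto \eta_n$ has dense image. Hence $W^*KW$ has dense image.
\end{proof}

\emph{For the rest of this section, $\{\xi_n\}$ is a sequence of generators for $X \neq 0$ whose Gram matrix $G$ belongs to $\sK(H_A)_\de$.}

Since $G$ is compact, $e_n \mapsto \xi_n$ defines a compact operator $T : H \to X$ with dense image. We have $T^*T = G$ and $TT^* = \De$, and in particular $\De$ has dense image.

Fix a real function $\chi \in C_c^\infty((1/2,2))$ with $\sum_{j \in \mathbb Z} \chi(2^j t)^2 = 1$ for $t > 0$. For $j \geq 1$, put
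\[
r_j := 2^{1-j} \|G\| , \quad \chi_j(t) := \chi(t/r_j) , \quad g_j(t) := t^{-1/2} \chi_j(t) , \quad T_j := T g_j(G) .
\]
Then $\sum_{j \geq 1} \chi_j^2 = 1$ on $(0,\|G\|]$ and $T_j T_j^* = \chi_j(\De)^2$. The partial sums of $\sum_j T_j T_j^*$ are contractions which converge to the identity on the image of $\De$, and hence on $X$. Therefore
\begin{equation}\label{eq:w0}
W_0 : X \to H^\infty := \bigoplus_{j \geq 1} H \qquad W_0 \eta := \{T_j^* \eta\}_{j \geq 1}
\end{equation}
is an isometry, with adjoint $\{x_j\} \mapsto \sum_j T_j x_j$. We refer to the summands of $H^\infty$ as \emph{blocks}. The block matrix of $P := W_0 W_0^*$ is
\begin{equation}\label{eq:tri}
P_{jk} = T_j^* T_k = (\chi_j \chi_k)(G) \in \sK(H_A)_\de , \qquad P_{jk} = 0 \text{ for } |j-k| > 1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:weight}]
Identify $H_A^\infty$ with $H_A$ by enumerating the coordinates, and take $W := W_0$ and $K := \diag(G)$. Since $G T_j^* = T_j^* \De$, we have $KW = W\De$. Thus $W^*KW = \De$, and $KP = W \De W^* = PK$ is compact.

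For $s \geq 1$ and $l \in \{-1,0,1\}$, put $f_{s,l}(t) := t^s \chi(t) \chi(2^l t)$. The non-zero blocks of $PK^s$ are among the operators
\[
(PK^s)_{j,j+l} = r_j^s \, f_{s,l}(G/r_j) .
\]
By Lemma \ref{l:fun}, such a block belongs to $\sK(H_A)_\de$, has norm $O(r_j^s)$, and has a derivative of norm at most $c(f_{s,l}) \, r_j^{s-1} \|\de(G)\|$. For $s > 1$ the sum of all blocks therefore converges absolutely in $\sK(H_A)_\de$. For $s = 1$ we estimate the three diagonals separately and obtain $\|\de(PK)\| \leq \sum_l c(f_{1,l}) \|\de(G)\|$. The last assertion is proved in the following example.
\end{proof}

\subsection{Example: The interval}
Let $A = B = C([0,1])$ and $\de = i \frac{d}{dt}$. The module $X = C_0((0,1])$ is generated by $\xi_1(t) = \sqrt t$, and $\De$ is multiplication by $t$. For any $W$, the projection $P(t)$ has rank one when $t > 0$, and its entries tend to zero as $t \to 0$. If $KP = PK$ and $W^*KW = \De$, then $(PK^s)(t) = t^s P(t)$.

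If this function has a bounded derivative, then $t^s = O(t)$ and so $s \geq 1$. If $PK \in \sK(H_A)_\de$, then $t \mapsto tP(t)$ is norm differentiable at $0$. Thus $P(t)$ has a norm limit as $t \to 0$. This limit has norm one and all its entries are zero, which is impossible.

\section{Connections and their potentials}\label{s:pot}
\emph{From now on we also fix a closed selfadjoint $\wA$-bimodule $\Om \subseteq B$ which contains $\de(A_\de)$.}

The main example is the smallest such bimodule, which consists of the one-forms. The proofs of Theorems \ref{t:pos} and \ref{t:all} apply to any choice. We write $\Om_0$ for the closed span of $A \Om A$.

Put $X_B := X \widehat\otimes_A B$ and regard $X$ as a subspace of $X_B$ by $\xi \mapsto \xi \otimes 1$. We use the same symbol for an adjointable operator and for its extension to such tensor products.

\begin{dfn}
A \emph{Hermitian connection} is a linear map $\Na : \sX \to X_B$ on a dense $\wA_\de$-submodule of $X$ such that $\inn{\xi,\eta} \in A_\de$, $\inn{\xi,\Na\eta} \in \Om$ and
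\[
\Na(\xi a) = \Na(\xi) a + \xi \de(a) , \qquad \de(\inn{\xi,\eta}) = \inn{\xi,\Na\eta} - \inn{\Na\xi,\eta}
\]
for all $\xi,\eta \in \sX$ and $a \in \wA_\de$. A \emph{core} is an $\wA_\de$-submodule of $\sX$ which is dense for the graph norm. The pair $(X,\Na)$ is a \emph{module with connection} when $\Na$ is closed and has a countably generated core.
\end{dfn}

Every Hermitian connection is closable. Indeed, if $\xi_n \to 0$ and $\Na\xi_n \to \zeta$, then $\de(\inn{\eta,\xi_n}) \to \inn{\eta,\zeta}$ for $\eta \in \sX$, so $\zeta = 0$ because $\de$ is closed. The closure is again a Hermitian connection. The values of $\Na$ lie in the closed span of $X \cdot \Om$, so a countably generated core exists whenever $X$ and $\Om$ are separable.

For a differentiable isometry $W$, the Leibniz rule on $H_\de$ shows that
\[
\Na_W : \sX_W \to X_B \qquad \Na_W(\xi) := W^* \de(W\xi)
\]
is a Hermitian connection. Any assertion about $\Na_W$ on a core will include the assertion that this core is contained in $\sX_W$.

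\emph{For the rest of this section, $(X,\Na)$ is a module with connection, $X \neq 0$, and $\{\xi_n\}$ generates a core. We rescale such that $\sum_n (\|\xi_n\| + \|\Na\xi_n\|) < \infty$.}

Then $\sum_{n,m} \|\inn{\xi_n,\xi_m}\|_\de < \infty$, so the constructions of Section \ref{s:weight} apply. Let $Z : H_B \to X_B$ be the compact operator given by $Ze_n := \Na\xi_n$. Since $\Na$ is closed and Hermitian, $T$ maps $H_\de$ into $\sX$ and
\begin{equation}\label{eq:z}
\Na(Tx) = Zx + T\de(x) \quad (x \in H_\de) , \qquad \de(G) = T^*Z - Z^*T .
\end{equation}
Let $\sH \subseteq H^\infty$ be the algebraic direct sum of one copy of $H_\de$ for each block, and put
\[
\sX_c := W_0^*(\sH) \subseteq \sX .
\]
By \eqref{eq:tri} we have $W_0(\sX_c) = P(\sH) \subseteq \sH$.

\begin{lemma}\label{l:core}
The submodule $\sX_c$ is a core for $\Na$.
\end{lemma}
\begin{proof}
For $s > 0$, put $\rho_s := s(G+s)^{-1}$ and $U_s := \sqrt s \, T (G+s)^{-1}$. Then $\rho_s$ preserves $H_\de$ and $\de(\rho_s) = -(G+s)^{-1} \de(G) \rho_s$. Using \eqref{eq:z} and the identity $1 - T(G+s)^{-1}T^* = s(\De+s)^{-1}$, we find
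\[
Z\rho_s + T\de(\rho_s) = s(\De+s)^{-1} Z \rho_s + U_s Z^* U_s .
\]
As $s \to 0$, the contractions $s(\De+s)^{-1}$ tend strongly to zero on $X_B$. Since $Z$ is compact and $U_s U_s^* \leq s(\De+s)^{-1}$, both terms on the right tend to zero in norm. We also have $\|T\rho_s\| \leq \sqrt s$. By \eqref{eq:z}, it follows that $T\rho_s x \to 0$ in graph norm for each $x \in H_\de$. In other words,
\[
TG(G+s)^{-1}x \to Tx \quad \text{in graph norm} .
\]
Applying this twice, we see that the graph closure of $TG^2(H_\de)$ contains $T(H_\de)$, and hence all of $\sX$. Finally, $G^2 = \sum_j G^2 \chi_j(G)^2$ converges in $\sK(H_A)_\de$ by the proof of Theorem \ref{t:weight}, and $TG^2\chi_j(G)^2 x = T_j G^{5/2} \chi_j(G) x$ belongs to $\sX_c$.
\end{proof}

We now compare $\Na$ with $\Na_0 := \Na_{W_0}$. By \eqref{eq:tri} and \eqref{eq:z}, we have $(\Na - \Na_0)(T_k x) = E_k x$ for $x \in H_\de$, where $E_k : H_B \to X_B$ is the compact operator
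\begin{equation}\label{eq:ek}
E_k := Z g_k(G) + T \de(g_k(G)) - \sum_{|l-k| \leq 1} T_l \, \de(P_{lk}) .
\end{equation}
The \emph{potential} of $\Na$ is the block matrix $R$ with $R_{jk} := T_j^* E_k$. It is in general unbounded.

\begin{lemma}\label{l:pot}
Each block column of $R$ is a compact operator $H_B \to H_B^\infty$. We have $R_{jk}^* = R_{kj}$, all entries of $R$ belong to $\Om_0$, and $\Na = \Na_0 + W_0^* R W_0$ on $\sX_c$.
\end{lemma}
\begin{proof}
The $k$-th block column is $W_0 E_k$. For $x,y \in H_\de$ we have
\[
\inn{x,R_{jk}y} = \inn{T_j x, (\Na - \Na_0) T_k y} \in \Om .
\]
Since both connections are Hermitian, $R_{jk}^* = R_{kj}$. An approximate unit for $A$ acts as a left approximate unit on these inner products, and by symmetry also as a right one. Hence they belong to $\Om_0$. The last claim follows by writing $\xi \in \sX_c$ as the finite sum $\sum_k T_k(T_k^*\xi)$.
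\end{proof}

An adjointable isometry $V$ from $H^\infty$ into a standard module is called \emph{admissible} when $V(\sH) \subseteq H_\de$. Its \emph{potential} is
\[
\om_V : \sH \to H_B^\infty \qquad \om_V(x) := V^* \de(Vx) - \de(x) .
\]
In this case $\sX_c \subseteq \sX_{VW_0}$, so $W := VW_0$ is differentiable by Lemma \ref{l:dif}. By Lemma \ref{l:pot},
\begin{equation}\label{eq:red}
\Na - \Na_W = W_0^* (R - \om_V) W_0 \quad \text{on } \sX_c .
\end{equation}
Our task is thus to realize $R$ as the potential of an admissible isometry.

The basic examples arise as follows. Let $\Pi$ be the projection onto $n$ of the coordinates of $H^\infty$, and let $v \in M_{m,n}(\wA_\de)$ satisfy $v^*v = 1$. Then $Vx := (v\Pi x, (1-\Pi)x)$ is admissible, and $\om_V$ is the finite matrix $v^*\de(v)$, placed in the chosen coordinates. We call such an isometry \emph{elementary}. Note that $\|\de(Vx)\| = \|\de(x)\|$ when $\Pi x = 0$.

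\begin{lemma}\label{l:mix}
Let $\{V_i\}$ be countably many admissible isometries and let $t_i > 0$ with $\sum_i t_i = 1$. Suppose that $\sup_i \|\de(V_i x)\| < \infty$ for each $x \in \sH$. Then $V : x \mapsto \{\sqrt{t_i} \, V_i x\}_i$ is admissible, and $\om_V(x) = \sum_i t_i \, \om_{V_i}(x)$ for $x \in \sH$.
\end{lemma}
\begin{proof}
The column defining $V$ converges in operator norm, so $V$ is an adjointable isometry. The series $\sum_i t_i \, \de(V_i x)^* \de(V_i x)$ converges absolutely, so $Vx \in H_\de$. Finally, $V^*\de(Vx) = \sum_i t_i V_i^* \de(V_i x)$.
\end{proof}

\section{Positive Hamiltonians}\label{s:ham}
In this section we compute the closure of the set of elementary potentials,
\[
\sC_n := \big\{ v^*\de(v) \mid m \in \nn, \ v \in M_{m,n}(\wA_\de), \ v^*v = 1 \big\} \subseteq M_n(\Om) .
\]
Its elements are selfadjoint because $\de(v^*v) = 0$. It contains zero, and it is convex, as one sees by stacking $\sqrt t \, v$ on top of $\sqrt{1-t} \, w$.

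\begin{dfn}
A \emph{positive Hamiltonian} $(\pi,\theta,h)$ on a Hilbert space $Y$ consists of a unital representation $\pi : \wA \to \sL(Y)$, a bounded $*$-preserving $\wA$-bimodule map $\theta : \Om \to \sL(Y)$, and a selfadjoint operator $h \geq 0$, such that $\pi(a)$ preserves the domain $\sD(h)$ and $[h,\pi(a)] = \theta(\de(a))$ on $\sD(h)$ for all $a \in A_\de$.

It is \emph{trivial} when $\theta(\Om_0) = 0$. The derivation is \emph{nowhere semibounded} when all positive Hamiltonians are trivial.
\end{dfn}

When $\Om$ is the bimodule of one-forms, $\theta$ is determined by $\pi$ and $h$. If moreover $\pi(A)$ acts non-degenerately, triviality just means that $h$ commutes with $\pi(A)$.

\begin{dfn}
A Hermitian connection $\Na$ is \emph{positive} when
\begin{equation}\label{eq:pos}
\sum_{i,j=1}^n \big\langle y_i, \, \theta(\inn{\eta_i,\Na\eta_j}) y_j + \pi(\inn{\eta_i,\eta_j}) h y_j \big\rangle \geq 0
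\end{equation}
for all positive Hamiltonians, all $\eta_1,\ldots,\eta_n \in \sX$ and all $y_1,\ldots,y_n \in \sD(h)$.
\end{dfn}

The left hand side is the quadratic form of the lift $1 \otimes_\Na h$ at $\sum_i \eta_i \otimes y_i$. It is continuous in the graph norm, so positivity can be tested on a core.

For $x_1,\ldots,x_n \in H_\de$, put $z_k := \sum_j \pi((x_j)_k) y_j$. The commutation relation gives
\begin{equation}\label{eq:sq}
\sum_{i,j=1}^n \big\langle y_i, \, \theta(x_i^* \de(x_j)) y_j + \pi(x_i^* x_j) h y_j \big\rangle = \sum_k \inn{z_k, h z_k} \geq 0 .
\end{equation}
In particular, every Gra\ss mann connection is positive.

\begin{prop}\label{p:sep}
A selfadjoint element $\om \in M_n(\Om)$ belongs to the norm closure of $\sC_n$ if and only if $\diag(h) + \theta(\om) \geq 0$ on $\sD(h)^n$ for every positive Hamiltonian.
\end{prop}
\begin{proof}
The condition is necessary by \eqref{eq:sq}, applied to the columns of $v$.

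Suppose conversely that $\om$ is not in the closure. The Hahn--Banach theorem provides a bounded Hermitian functional $\phi$ on $M_n(B)$ with
\[
\phi(\om) < -c := \inf \phi(\sC_n) .
\]
Put $\sN := M_n(\wA_\de)$. We construct a positive Hamiltonian in three steps.

\emph{Step 1: A positive form on $\sN$.} For a finite column $x$ over $\sN$, put $\psi(x) := \re \phi(x^*\de(x))$. For a positive invertible $b \in \sN$, put
\[
\mu(b) := \inf \{ \psi(x) \mid x^*x = b \} .
\]
Then $\mu(b) < \infty$, since $b^{1/2} \in \sN$ by Lemma \ref{l:fun}. The function $\mu$ is subadditive and positively homogeneous, and $\mu(1) = -c$. For $r > \|b\|$ we get $-rc \leq \mu(b) + \mu(r-b)$, so $\mu$ is finite.

The unit is an algebraically interior point of the domain of the convex function $\mu$ in the selfadjoint part of $\sN$. Hence there is a Hermitian linear functional $\ell$ on $\sN$, not assumed to be bounded, with $\mu(b) \geq -c + \ell(b-1)$. Inserting positive scalars shows that $\ell(1) = -c$, and thus $\mu \geq \ell$. Apply this to the column $(a,r)$, where $a \in \sN$ and $r > 0$, and let $r \to 0$. We obtain
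\[
q(a) := \psi(a) - \ell(a^*a) \geq 0 , \qquad q(1) = c .
\]
The function $q$ is the diagonal of the Hermitian form
\[
(a,b) \mapsto \tfrac12 \phi\big( a^*\de(b) + \de(a)^* b \big) - \ell(a^*b) .
\]
For a unitary $u \in \sN$, the Leibniz rule gives
\begin{equation}\label{eq:cov}
q(ua) = q(a) + \phi\big( a^* u^* \de(u) a \big) .
\end{equation}

\emph{Step 2: The representation and the operator.} Write $\phi = \phi_+ - \phi_-$ with $\phi_\pm$ positive, and put $\sigma := \phi_+ + \phi_-$. Let $(\pi,Y,y_0)$ be the GNS representation of the restriction of $\sigma$ to $M_n(\wA)$. By the Cauchy--Schwarz inequality,
\[
|\phi(a^* \eta b)| \leq \|\eta\| \, \sigma(a^*a)^{1/2} \sigma(b^*b)^{1/2} .
\]
Hence $\inn{\pi(a)y_0, \theta(\eta)\pi(b)y_0} := \phi(a^*\eta b)$ defines a contractive $*$-preserving $M_n(\wA)$-bimodule map $\theta : M_n(\Om) \to \sL(Y)$.

The form $q$ need not define a closable form on $Y$. We therefore pass to its regular part,
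\[
\bar q(y) := \inf \big\{ \liminf_k q(a_k) \mid a_k \in \sN, \ \pi(a_k) y_0 \to y \big\} \in [0,\infty] .
\]
To see that this is a closed form, let $Y_q$ be the Hilbert space associated with $(\sN,q)$, and let $\Gamma \subseteq Y \oplus Y_q$ be the closure of $\{ (\pi(a)y_0,[a]) \mid a \in \sN \}$. Bounded sequences in $Y_q$ have weakly convergent subsequences and $\Gamma$ is weakly closed, so
\[
\bar q(y) = \inf \{ \|z\|^2 \mid (y,z) \in \Gamma \} .
\]
Put $\Gamma_0 := \{ z \mid (0,z) \in \Gamma \}$. Then $\Gamma \cap (Y \oplus \Gamma_0^\perp)$ is the graph of a closed densely defined operator $S$. We have $\bar q(y) = \|Sy\|^2$ on $\sD(S)$ and $\bar q = \infty$ elsewhere. Thus $\bar q$ is the form of the positive selfadjoint operator $h := S^*S$.

\emph{Step 3: The commutation relation.} Since $a \mapsto ua$ is a bijection of $\sN$, the identity \eqref{eq:cov} implies that
\[
\bar q(\pi(u)y) = \bar q(y) + \inn{y, \theta(u^*\de(u)) y} \qquad y \in Y .
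\]
A semibounded selfadjoint operator is determined by its closed form. Therefore $\pi(u)^* h \pi(u) = h + \theta(u^*\de(u))$, with equality of domains. This says that $\pi(u)$ preserves $\sD(h)$ and that $[h,\pi(u)] = \theta(\de(u))$. The unitaries span $\sN$ by Lemma \ref{l:fun}, so the same holds for all elements of $\sN$.

In particular, $h$ commutes with $\pi(M_n(\cc))$. The scalar matrix units then identify $Y$ with $Y_1^n$ in such a way that $h = \diag(h_1)$, and that $\pi$ and $\theta$ are the entrywise extensions of maps $\pi_1$ and $\theta_1$. The triple $(\pi_1,\theta_1,h_1)$ is a positive Hamiltonian. Since
\[
\bar q(y_0) + \inn{y_0,\theta(\om)y_0} \leq q(1) + \phi(\om) = c + \phi(\om) < 0 ,
\]
the selfadjoint operator $\diag(h_1) + \theta_1(\om)$ is not positive.
\end{proof}

\section{Absorption of connections}\label{s:abs}
\emph{For a given module with connection we use the notation of Section \ref{s:pot}.}

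\begin{proof}[Proof of Theorem \ref{t:pos}]
The inequality \eqref{eq:pos} holds for Gra\ss mann connections and passes to pointwise limits on a core. This proves one implication.

Suppose that $\Na$ is positive. We extend it to the standard module by using the Gra\ss mann connection on the complement of $W_0(X)$. For $x \in \sH$, put
\[
\Na'(x) := W_0 \Na(W_0^* x) + (1-P) \de((1-P)x) .
\]
Then $W_0^* \Na' W_0 = \Na$ on $\sX_c$. Since $W_0 \Na(W_0^*x) = Rx + P\de(Px)$, we have
\[
\Na'(x) = \de(x) + R'x , \qquad R' := R + (2P-1)\de(P) .
\]
The matrix $R'$ is selfadjoint, has entries in $\Om$, and has bounded block columns.

Enumerate the standard basis of $H^\infty$ as $\{e_i\}$, and let $\Pi_m$ be the projection onto the first $m$ coordinates. With $\eta_i := W_0^* e_i$ and $x_i := (1-P)e_i$, we have
\[
\inn{e_i,R'e_j} = \inn{\eta_i,\Na\eta_j} + x_i^* \de(x_j) , \qquad \inn{e_i,e_j} = \inn{\eta_i,\eta_j} + x_i^* x_j .
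\]
Adding \eqref{eq:pos} and \eqref{eq:sq}, we see that $\Pi_m R' \Pi_m \in M_m(\Om)$ satisfies the condition in Proposition \ref{p:sep}. Hence there are elementary isometries $V_m$ with $\|\om_{V_m} - \Pi_m R' \Pi_m\| < 1/m$.

As $R'$ is bounded on each finite sum of blocks, $\om_{V_m}(x) \to R'x$ for all $x \in \sH$. The differentiable isometries $W_m := V_m W_0$ thus satisfy
\[
\Na_{W_m}(\xi) = W_0^* (\de + \om_{V_m})(W_0\xi) \to W_0^* \Na'(W_0\xi) = \Na(\xi)
\]
for all $\xi \in \sX_c$. This is a core by Lemma \ref{l:core}.
\end{proof}

For a block matrix $M$, let $M^{(k)}$ be the matrix obtained by keeping the blocks $M_{jl}$ with $\min(j,l) = k$ and replacing the others by zero. If $x$ is supported in the first $N$ blocks, then $Mx = \sum_{k \leq N} M^{(k)}x$ and $M^{(k)}x = 0$ for $k > N$.

\begin{proof}[Proof of Theorem \ref{t:all}]
Suppose that (1) holds. By Proposition \ref{p:sep}, every selfadjoint element of $M_n(\Om_0)$ belongs to the closure of $\sC_n$. By Lemma \ref{l:pot}, $R^{(k)}$ is selfadjoint and compact, and it is a norm limit of finite selfadjoint matrices over $\Om_0$ which are supported in the blocks with index at least $k$. We may thus choose an elementary isometry $V_k$, which only involves coordinates in those blocks, such that
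\[
\| 2^k R^{(k)} - \om_{V_k} \| < \ep .
\]
For a fixed $x \in \sH$ we have $\|\de(V_k x)\| = \|\de(x)\|$ for all large $k$. Lemma \ref{l:mix} therefore yields an admissible isometry $V$ with $\om_V = \sum_{k \geq 1} 2^{-k} \om_{V_k}$. On $\sH$ we have
\[
R - \om_V = \sum_{k \geq 1} 2^{-k} \big( 2^k R^{(k)} - \om_{V_k} \big) .
\]
The right hand side is a selfadjoint compact operator of norm less than $\ep$. Now (2) follows from \eqref{eq:red} and Lemma \ref{l:core}.

Suppose that (2) holds. In its notation, $\Na - \kappa$ satisfies \eqref{eq:pos} on a core, and hence on all of $\sX$. Letting $\ep \to 0$, we see that the connection of every module with connection is positive.

Assume that $(\pi,\theta,h)$ is a non-trivial positive Hamiltonian. Using an approximate unit, we find selfadjoint elements $a \in A_\de$ and $\om \in \Om$ with $\theta(a\om a) \neq 0$. Let $X := \overline{aA}$, so that $X_B = \overline{aB}$. By Section \ref{s:weight}, $X$ carries a Gra\ss mann connection. Let $\Na$ be the closure of its restriction to a countably generated dense submodule. For every $r \in \rr$, the pair $(X, \Na + r \, a\om a)$ is a module with connection. The perturbation changes the left hand side of \eqref{eq:pos} by
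\[
r \inn{z, \theta(a\om a) z} , \qquad z := \sum_j \pi(\eta_j) y_j .
\]
These vectors $z$ are dense in $\overline{\pi(a)Y}$, so the inner product is non-zero for one of them. A suitable $r$ then violates \eqref{eq:pos}, which is a contradiction.
\end{proof}

\subsection{Example: Dirac operators}\label{ss:dir}
Suppose that a unitary $u \in \wA_\de$ commutes with $\de(u)$. For any positive Hamiltonian we then have
\[
h + m \, \theta(u^*\de(u)) = \pi(u^{-m}) h \pi(u^m) \geq 0 \qquad m \in \mathbb Z ,
\]
and so $\theta(\de(u)) = 0$. Taking $u = e^{ia}$ gives the same conclusion for a selfadjoint $a$ which commutes with $\de(a)$. Hence $\de$ is nowhere semibounded whenever $\Om$ is generated, as a closed bimodule, by the derivatives of such elements. This applies to the one-forms of a Dirac type operator on a manifold, and to those of a noncommutative torus.

In the opposite direction, let $A$ act non-degenerately on a Hilbert space and let $\de = [D,\cdot] \neq 0$, where $D$ is selfadjoint and bounded from below. Then a translate of $D$ is a non-trivial positive Hamiltonian. This happens for finite spectral triples and for the spectral triples defined by length functions on non-trivial groups.

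\subsection{Example: Jacobi matrices}\label{ss:jac}
We construct a positive connection which does not agree on any core with a bounded adjointable perturbation of a Gra\ss mann connection.

Let $p$ be multiplication by the variable on $Y := L^2(\rr)$, and put
\[
\Sigma := \{2,3,\ldots\} \times (\nn \cup \{\infty\}) , \quad A := C_0(\Sigma,\sK(Y)) , \quad X := C_0(\Sigma,\sK(Y,\ell^2)) .
\]
Let $\de(a) = ([p,a],[p^2,a])$ be the differential of the action of $\rr^2$ generated by $p$ and $p^2$. Here $\Om := A \oplus A$, and $B$ is the sum of two copies of the unitization of $A$. For $(M,n) \in \Sigma$, let $J_{M,n}$ be the symmetric matrix whose only non-zero entries are $M^k$ in the positions $(k,k+1)$ and $(k+1,k)$, for $1 \leq k < n$. Define
\[
\Na(\xi) := (J\xi - \xi p, \, J^2\xi - \xi p^2) \in X \oplus X = X_B
\]
on the finite sums $\xi = \sum_k |e_k\rangle\langle y_k|$, where each $y_k : \Sigma \to \sD(p^2)$ is compactly supported and continuous in the graph norm. This is a Hermitian connection, and we pass to its closure.

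To see that $\Na$ is positive, fix $m \in \nn$. For each $M$ and each $n' \leq m$, choose an orthonormal eigenbasis $\{u_i\}$ for $J_{M,n'}$ with $u_i = e_i$ for $i > n'$. Denote the eigenvalues by $\mu_i$, and choose unit vectors $z_i \in \sD(p^2)$ with $\|(p^r - \mu_i^r) z_i\| \leq 1/m$ for $r = 1,2$. At the point $(M,n)$ use the choices for $n' = \min(n,m)$, and put $W_m\xi := \{ |z_i\rangle\langle u_i| \, \xi \}_i$. This is a differentiable isometry. For each of the above finite sums we have $\|\Na_{W_m}\xi - \Na\xi\| \leq \|\xi\|/m$ when $m$ is large. Thus $\Na$ is positive.

Suppose now that $\Na_W = \Na + \kappa$ on a core, where $\|\kappa\| \leq c^2$ and $c > 0$. Fix $M$. At the point $(M,n)$, the isometry $W$ is given by an isometry $W(n) : \ell^2 \to Y^\infty$, and $W(n)e_1 \to W(\infty)e_1$ since $W$ takes values in $H_A$. We let $p$ act diagonally on $Y^\infty$.

Let $n$ be finite. Then $J := J_{M,n}$ is bounded, and $\kappa$ is given by two operators $\kappa_1,\kappa_2$ on $\ell^2$. We have
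\[
W(n)^* p^r W(n) u = (J^r + \kappa_r) u \qquad r = 1,2
\]
for all $u$ in the dense span of the vectors $\xi(M,n)y$, with $\xi$ in the core and $y \in \sD(p^2)$. The case $r = 2$ shows that the closed operator $pW(n)$ is bounded. Expanding the square gives
\begin{equation}\label{eq:jac}
\| pW(n)u - W(n)Ju \|^2 \leq c^2 \big( \|u\|^2 + 2 \|u\| \|Ju\| \big) \qquad u \in \ell^2 .
\end{equation}
Let $E$ be the spectral projection of $p$ for $[-3c,3c]$. The implied constants below depend only on $c$.

If $n$ is odd, then $u := e_1 - M^{-1}e_3 + M^{-2}e_5 - \cdots$, with the sum ending at $e_n$, satisfies $Ju = 0$. By \eqref{eq:jac}, $\|(1-E)W(n)u\| \leq \|u\|/3$. Hence $\|EW(n)e_1\| \geq 2/3 - O(M^{-1})$.

If $n$ is even, then $u := M^{-1}e_2 - M^{-2}e_4 + \cdots$, again ending at $e_n$, satisfies $Ju = e_1$. Since $\|EpW(n)u\| \leq 3c\|u\|$, we get $\|EW(n)e_1\| = O(M^{-1/2})$ from \eqref{eq:jac}.

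For large $M$, these two estimates contradict the convergence of $W(n)e_1$.

\section{Ground states}\label{s:gro}
\emph{In this section and the next, $A$ is unital and is embedded diagonally in $B = \Om = A^d$. Thus $\de = (\de_1,\ldots,\de_d)$ is a family of derivations with values in $A$.}

We denote the standard basis of $\rr^d \subseteq A^d$ by $1_1,\ldots,1_d$. For $\la \in \rr^d$ and $\eta \in A^d$ we put $\la \cdot \eta := \sum_r \la_r \eta_r$ and $\de_\la := \la \cdot \de$. A \emph{ground state} for $\de_\la$ is a state $\sigma$ on $A$ with $\sigma(a^*\de_\la(a)) \geq 0$ for all $a \in A_\de$.

\begin{lemma}\label{l:neg}
If $\de_\la$ has no ground state, then there are $\eta \in \sC_1$ and $\ep > 0$ with $\la \cdot \eta \leq -\ep$.
\end{lemma}
\begin{proof}
Otherwise, the convex set $\la \cdot \sC_1$ can be separated from the open cone of negative invertible elements. This gives a state $\sigma$ with $\sigma(v^*\de_\la(v)) \geq 0$ for all finite columns $v$ over $A_\de$ with $v^*v = 1$.

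For $b = b^* \in A_\de$ and $v = e^{irb}$ we have $v^*\de_\la(v) = ir\de_\la(b) + O(r^2)$. As $r$ can have either sign, $\sigma \circ \de_\la = 0$. For $a \in A_\de$ and $v = (ra, (1 - r^2a^*a)^{1/2})$ we have
\[
v^*\de_\la(v) = r^2 \big( a^*\de_\la(a) - \tfrac12 \de_\la(a^*a) \big) + O(r^4) .
\]
Letting $r \to 0$, we see that $\sigma$ is a ground state.
\end{proof}

We shall use Dixmier's approximation theorem: in a von Neumann algebra, the norm closed convex hull of the unitary orbit of any element meets the centre, \cite[Theorem 8.3.5]{KaRi}.

\begin{prop}\label{p:gro}
The following are equivalent:
\begin{enumerate}
\item The derivation $\de$ is nowhere semibounded.
\item The set $\sC_1$ is dense in the selfadjoint part of $A^d$.
\item No $\de_\la$ with $\la \neq 0$ has a ground state.
\end{enumerate}
\end{prop}
\begin{proof}
Proposition \ref{p:sep} shows that (1) implies (2). A ground state for $\de_\la$ is non-negative on $\la \cdot \sC_1$, so $-\la$ is not in the closure of $\sC_1$ when $\la \neq 0$. Thus (2) implies (3).

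Suppose that (3) holds and that $(\pi,\theta,h)$ is a non-trivial positive Hamiltonian. The operators $\tau_r := \theta(1_r)$ are selfadjoint elements of $\pi(A)'$, and $\theta(\eta) = \sum_r \tau_r \pi(\eta_r)$. Choose a pure state $f$ on $\pi(A)'$ such that $\la := (f(\tau_1),\ldots,f(\tau_d))$ is non-zero. Let $\eta = w^*\de(w)$ and $\ep$ be as in Lemma \ref{l:neg}.

If a column $v$ has potential $v^*\de(v) = \eta' \in \sC_1$, then the column $\{v_i w_j\}_{i,j}$ has potential $\sum_j w_j^* \eta' w_j + \eta$. By induction we obtain $\eta^{(m)} \in \sC_1$ with
\[
\|\eta^{(m)}\| \leq m \|\eta\| , \qquad \la \cdot \eta^{(m)} \leq -m\ep .
\]
Since $h + \theta(\eta^{(m)}) \geq 0$, any weak cluster point $z \in (\pi(A)'')^d$ of the sequence $\pi(\eta^{(m)})/m$ satisfies
\[
z_r = z_r^* , \qquad \|z_r\| \leq \|\eta\| , \qquad \sum_r \tau_r z_r \geq 0 , \qquad \la \cdot z \leq -\ep .
\]
The set of all such tuples is weakly compact, convex, and invariant under simultaneous conjugation by unitaries in $\pi(A)''$. By Dixmier's theorem and compactness, the subset where $z_1$ is central is non-empty. It has the same three properties. After $d$ such steps we find a tuple in which every $z_r$ is central.

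As $f$ is pure, $f(\tau_r z_r) = f(\tau_r) f(z_r)$. This yields the contradiction
\[
0 \leq f\Big( \sum_r \tau_r z_r \Big) = f(\la \cdot z) \leq -\ep . \qedhere
\]
\end{proof}

\section{Exact absorption for Lie group actions}\label{s:lie}
\emph{Throughout this section, $\alpha$ is a strongly continuous action of a Lie group on a unital $C^*$-algebra $A$. We fix a basis $\gamma_1,\ldots,\gamma_d$ for the Lie algebra $\mathfrak g$ and put $\de_r := -i \, d\alpha(\gamma_r)$.}

Let $C^k(A)$ denote the algebra of $C^k$-vectors, with its usual norm $\|\cdot\|_k$. The domain of $\de$ is $A_\de := C^1(A)$, and $H_\de$ is the space of $C^1$-vectors for the entrywise action on $H_A$. Since $C^1(A)$ is a core for the generator of each one-parameter subgroup, the ground states of Section \ref{s:gro} are the usual ground states of these flows. The smooth vectors are closed under smooth functional calculus, by the proof of Lemma \ref{l:fun}, because $\|e^{ira}\|_k$ grows polynomially in $r$.

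A connection is now a tuple $\Na = (\Na_1,\ldots,\Na_d)$ of maps $\sX \to X$. We call it \emph{smooth} when it has a core generated by a sequence $\{\xi_n\}$ for which all $\inn{\xi_n,\xi_m}$ and $\inn{\xi_n,\Na_r\xi_m}$ belong to $C^\infty(A)$. Up to the factor $-i$, this includes the compatible connections on finitely generated projective modules in \cite{Con}.

\emph{In the next two results we assume that no $\de_\la$ with $\la \neq 0$ has a ground state.} Let $\sC_1^\infty \subseteq \sC_1$ be the convex set of potentials of finite isometric columns over $C^\infty(A)$.

\begin{lemma}\label{l:smo}
For each $k$, the set $\sC_1^\infty$ is $\|\cdot\|_k$-dense in the selfadjoint part of $C^\infty(A)^d$.
\end{lemma}
\begin{proof}
A finite isometric column over $C^1(A)$ can be approximated in $\|\cdot\|_1$ by smooth columns $v$, and hence by the smooth isometric columns $v(v^*v)^{-1/2}$. By Proposition \ref{p:gro}, $\sC_1^\infty$ is therefore norm dense in the selfadjoint part of $A^d$.

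Let $\beta$ be the tensor product of $\alpha$ and the coadjoint action on $A^d = A \otimes \mathfrak g^*$. Then $\beta_g(\de(a)) = \de(\alpha_g(a))$, so $\sC_1^\infty$ is $\beta$-invariant. Let $\beta_f$ denote the average of $\beta$ against a smooth compactly supported probability density $f$. By convexity, $\beta_f$ maps $\sC_1^\infty$ into its $\|\cdot\|_k$-closure. Since $\beta_f : A^d \to C^k(A)^d$ is bounded, this closure contains $\beta_f(\om)$ for every selfadjoint $\om$. If $\om$ is smooth, then $\beta_f(\om) \to \om$ in $\|\cdot\|_k$ as the support of $f$ shrinks to the identity.
\end{proof}

We need the usual smoothing operators. Choose a real function $\varphi \in C_c^\infty(\mathfrak g)$ with integral one and with vanishing moments of orders $1,\ldots,5$, supported in a ball on which the exponential map is a chart. For $t \geq 1$, put $S_t a := \int_{\mathfrak g} \varphi(\gamma) \, \alpha_{\exp(\gamma/t)}(a) \, d\gamma$. Then
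\begin{equation}\label{eq:smo}
\|S_t a\|_k \leq C t^k \|a\|_0 \ \ (k \leq 7) , \quad \|S_t a\|_6 \leq C \|a\|_6 , \quad \|a - S_t a\|_0 \leq C t^{-6} \|a\|_6 .
\end{equation}
The first estimate follows by writing the right invariant vector fields in exponential coordinates and integrating by parts. The second holds because $\alpha$ is locally bounded on $C^6(A)$. The third follows from Taylor's formula.

\begin{prop}\label{p:exa}
For every selfadjoint $\om \in C^\infty(A)^d$ there is a $v \in H_\de$ with $v^*v = 1$ and $v^*\de(v) = \om$.
\end{prop}
\begin{proof}
Let $\sE_k$ be the selfadjoint part of $C^k(A)^{1+d}$. For $x \in H_\de$, put
\[
\Phi(x) := \big( x^*x, \, \re(x^*\de(x)) \big) \in \sE_0 .
\]
The map $\Phi$ is quadratic, and it is additive when columns are stacked.

Put $w_0 := 1$ and $\eta_0 := 0$. By Lemma \ref{l:smo}, there are finite smooth isometric columns $w_1,\ldots,w_d$ whose potentials $\eta_r := w_r^*\de(w_r)$ are as close to $1_r$ in $\|\cdot\|_7$ as we wish. For $b = (b_0,\ldots,b_d) \in \sE_1$, let $x(b)$ be the column $\{w_r(1+b_r)\}_{r=0}^d$. Since $\re \de(b_r) = 0$, we have
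\[
\Phi(x(b)) = \Phi_0 + Lb + Q(b) ,
\]
where $\Phi_0 := (d+1, \sum_r \eta_r)$ and
\[
Lb := \sum_{r=0}^d \big( 2b_r, \, \eta_r b_r + b_r \eta_r \big) , \qquad Q(b) := \sum_{r=0}^d \big( b_r^2, \, b_r \eta_r b_r + \re(b_r \de(b_r)) \big) .
\]
If $\eta_r = 1_r$ for all $r \geq 1$, then $Lb = 2(b_0 + \cdots + b_d, b_1, \ldots, b_d)$, which is an invertible map. We may therefore fix the columns $w_r$ such that $L$ is invertible on $\sE_k$ for all $k \leq 7$.

We claim that $\Phi_0 + f \in \Phi(H_\de)$ for all sufficiently small $f \in \sE_6$. Let $t_1 > 1$ be large, put $t_{n+1} := t_n^{3/2}$, and suppose that $\|f\|_6 \leq t_1^{-3}$. Starting from $f_1 := f$, define
\[
b^{(n)} := 2 L^{-1} S_{t_n} f_n , \qquad f_{n+1} := 2 (f_n - S_{t_n} f_n) - Q(b^{(n)}) .
\]
These definitions ensure that
\begin{equation}\label{eq:ite}
\Phi_0 + f_n = \tfrac12 \Phi(x(b^{(n)})) + \tfrac12 (\Phi_0 + f_{n+1}) .
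\end{equation}
By \eqref{eq:smo} and the Leibniz rule,
\[
\|b^{(n)}\|_k \leq C t_n^k \|f_n\|_0 \ \ (k \leq 7) , \qquad \|Q(b^{(n)})\|_k \leq C t_n^{k+1} \|f_n\|_0^2 \ \ (k \leq 6) .
\]
Here and below, the constants are independent of $n$, $t_1$ and $f$. If $\|f_n\|_0 \leq t_n^{-3}$ and $\|f_n\|_6 \leq t_n$, then
\[
\begin{split}
\|f_{n+1}\|_0 & \leq C \big( t_n^{-6} \|f_n\|_6 + t_n \|f_n\|_0^2 \big) \leq 2C t_n^{-5} \leq t_{n+1}^{-3} , \\
\|f_{n+1}\|_6 & \leq C \big( \|f_n\|_6 + t_n^7 \|f_n\|_0^2 \big) \leq 2C t_n \leq t_{n+1} ,
\end{split}
\]
provided that $t_1^{1/2} \geq 2C$. The two bounds on $f_n$ thus hold for all $n$, and $\|b^{(n)}\|_1$ is bounded. Hence $x := \{2^{-n/2} x(b^{(n)})\}_{n \geq 1}$ belongs to $H_\de$. Iterating \eqref{eq:ite} gives $\Phi(x) = \Phi_0 + f$, which proves the claim.

By Lemma \ref{l:smo}, there is a finite smooth isometric column $u$ for which
\[
f := \Big( 0, \, (d+2)\om - \sum_r \eta_r - u^*\de(u) \Big)
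\]
is small enough for the claim to apply. With $x$ as in the claim, the column $v := (d+2)^{-1/2}(x,u)$ satisfies $\Phi(v) = (1,\om)$. Since $v^*v = 1$, the element $v^*\de(v)$ is selfadjoint, and so it equals $\om$.
\end{proof}

One difficulty remains. The individual blocks of the potential of a smooth connection are smooth, but its block columns need not be. We deal with this by removing the tails of the columns explicitly.

\begin{proof}[Proof of Theorem \ref{t:lie}]
Suppose that (2) holds, and let $\la \neq 0$. Apply (2) to $X = A$ and $\Na = \de - \la$. A core is a dense right ideal in the unital Banach algebra $A_\de$, so it contains $1$. The column $v := W(1)$ then satisfies $v^*\de_\la(v) = -|\la|^2$. This rules out a ground state for $\de_\la$.

Suppose that (1) holds, and let $\Na$ be a smooth connection. We rescale the generators such that the entries of $G$ and of $T^*Z$ are absolutely summable in every norm $\|\cdot\|_k$. Then $G$ and the $d$ components of $T^*Z$ are smooth vectors for the entrywise action on $\sK(H_A)$. By \eqref{eq:ek}, all blocks $R_{jk}$ are smooth. In view of \eqref{eq:red}, it suffices to find an admissible isometry $V$ with $\om_V = R$.

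\emph{Step 1: The tails.} Consider the indices $i = (k,m,r)$ with $k,m \geq 1$ and $1 \leq r \leq d$. Put $t_i := 2^{-k-m}/(2d)$, so that $\sum_i t_i = 1/2$. Since the block columns of $R$ are compact, there are integers $k < n(k,1) < n(k,2) < \cdots$ with
\[
\big\| \{R_{jk}\}_{j > n(k,m)} \big\| \leq 2^{-k-m}/(4d) .
\]
Put $I_i := \{ j \mid n(k,m) < j \leq n(k,m+1) \}$. Each $j$ belongs to only finitely many of the sets $I_i$. Let $F_i$ be the $r$-th component of the row $t_i^{-1} \{R_{kj}\}_{j \in I_i}$. This is a smooth compact operator from the blocks in $I_i$ to the $k$-th block, and $\|F_i\| \leq 1/2$. Put $D_i := (1 - F_i^*F_i)^{1/2}$, acting on the blocks in $I_i$.

By Proposition \ref{p:exa}, there are isometric columns $w_r^\pm \in H_\de$ with potentials $\pm 1_r$. For a column $y$, we write $w_r^\pm y$ for the column of all products of an entry of $w_r^\pm$ with an entry of $y$. Decompose $x \in H^\infty$ as $(x',x'',x''')$, where $x'$ is the $k$-th block and $x''$ consists of the blocks in $I_i$. Define
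\[
V_i x := \Big( \tfrac{1}{\sqrt2} w_r^+ (x' + F_i x''), \ \tfrac{1}{\sqrt2} w_r^- (x' - F_i x''), \ D_i x'', \ x''' \Big) .
\]
This is an admissible isometry, and the Leibniz rule gives
\begin{equation}\label{eq:tail}
\om_{V_i} = 1_r (F_i + F_i^*) + F_i^* \de(F_i) + D_i \de(D_i) .
\end{equation}
For a fixed $x \in \sH$, we have $x'' = 0$ for all but finitely many $i$. As there are only finitely many columns $w_r^\pm$, it follows that $\sup_i \|\de(V_i x)\| < \infty$.

Consider the selfadjoint block matrix
\[
M := R - \sum_i t_i \, \om_{V_i} .
\]
The first terms in \eqref{eq:tail} cancel all blocks $R_{jk}$ and $R_{kj}$ with $j > n(k,1)$. The other two terms are smooth, compact, and supported in $I_i \times I_i$. Thus each block column of $M$ has only finitely many non-zero blocks, and these are smooth and compact.

\emph{Step 2: The remainder.} The matrix $M^{(k)}$ is supported in finitely many blocks, all with index at least $k$. Identify their sum with $H_A$, and consider the unital $C^*$-algebra $N := \sK(H_A) + A \cdot 1$ with the entrywise action. It satisfies (1), since a ground state on $N$ would restrict to one on $A$.

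Apply Proposition \ref{p:exa} to $N$. We obtain an isometric column $v$ over $C^1(N)$, with $v$ and $\de(v)$ convergent in norm, such that $v^*\de(v) = 2^{k+1} M^{(k)}$. Let $V_k'$ act as $v$ on the chosen blocks and as the identity on the others. Then $V_k'$ is admissible and $\om_{V_k'} = 2^{k+1} M^{(k)}$. For a fixed $x \in \sH$, we have $\|\de(V_k' x)\| = \|\de(x)\|$ for all large $k$.

Finally, apply Lemma \ref{l:mix} to the isometries $V_i$ with weights $t_i$, together with the isometries $V_k'$ with weights $2^{-k-1}$. The resulting admissible isometry $V$ satisfies
\[
\om_V = \sum_i t_i \, \om_{V_i} + \sum_k M^{(k)} = R . \qedhere
\]
\end{proof}

\subsection{Example: Tori}\label{ss:tor}
The canonical action of $\mathbb T^d$ on a noncommutative $d$-torus satisfies condition (1) of Theorem \ref{t:lie}, by Subsection \ref{ss:dir} and Proposition \ref{p:gro}. Hence every smooth Hermitian connection over a noncommutative torus agrees on a core with a Gra\ss mann connection.

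Smoothness cannot simply be dropped. Let $A = X = C(\mathbb T^2)$ with the translation action, and let $\Na := \de + (0,f)$, where $f$ is a real continuous function of the first variable which is not of class $C^1$. Suppose that $\Na = \Na_W$ on a core. As above, $v := W(1)$ belongs to $H_\de$ and $v^*\de(v) = (0,f)$. Approximating $v$ by smooth columns, we get
\[
\de_1(f) = \de_1(v^*\de_2(v)) - \de_2(v^*\de_1(v)) = \de_2(v)^*\de_1(v) - \de_1(v)^*\de_2(v)
\]
in the sense of distributions. The right hand side is continuous, so $f$ is of class $C^1$, which is a contradiction. The error term in Theorem \ref{t:all} is therefore necessary.

\end{document}
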